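# Representability is undecidable for composition with union, demonic join or demonic meet

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hirsch and Šemrl proved that the representable demonic join semigroups are not finitely axiomatisable, and that representability is undecidable when both demonic lattice operations accompany composition. We prove that either operation alone gives undecidability, and that ordinary union does too. In each case the finitely representable algebras are recursively inseparable from the non-representable ones. This answers two questions of Hirsch and Šemrl. It also shows that union and composition lack the finite representation property, which refutes a conjectured classification of the signatures with that property.

## 1. Introduction

### Definitions

Let $r$ be a binary relation on a set $X$. Its *row* at $x$ is $r(x)=\{y:x\,r\,y\}$. Put

$$r[Z]=\bigcup_{x\in Z}r(x),\qquad \langle r\rangle P=\{x:r(x)\cap P\ne\emptyset\},\qquad d(r)=\langle r\rangle X.$$

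We abbreviate the composition $r;r'$ to $rr'$. Thus $(rr')(x)=r'[r(x)]$ and $d(rr')=\langle r\rangle d(r')$. The demonic operations are defined row by row.

- **Join:** $(r\sqcup r')(x)$ is $r(x)\cup r'(x)$ if both rows are nonempty, and $\emptyset$ otherwise.
- **Meet:** $(r\sqcap r')(x)$ is $r(x)\cap r'(x)$ if both rows are nonempty, and $r(x)\cup r'(x)$ otherwise. The meet exists when $r$ and $r'$ are *compatible*, meaning that $d(r\cap r')=d(r)\cap d(r')$.
- **Composition:** $(r*r')(x)$ is $(rr')(x)$ if $r(x)\subseteq d(r')$, and $\emptyset$ otherwise.

Demonic refinement $\sqsubseteq$ is the order associated with $\sqcup$ and $\sqcap$.

For a set $\sigma$ of operations on relations, a *$\sigma$-algebra of relations* is a set of relations on a base $X$ that is closed under $\sigma$. If $\sqcap\in\sigma$, its members must be pairwise compatible. An abstract algebra is *representable* if it is isomorphic to such an algebra, and *finitely representable* if $X$ can be taken finite. The signature has the *finite representation property* (FRP) if every finite representable algebra is finitely representable.

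All our algebras have total operations, so the undecidability results also hold if partial operations are admitted as inputs.

### Previous results

Hirsch and Šemrl [10] proved the following.

- The representable $\{\sqcup,;\}$-algebras are not finitely axiomatisable.
- The signature $\{\sqcap,;\}$ lacks the FRP.
- Representability and finite representability are undecidable for $\{\sqcup,\sqcap,;\}$.

They asked whether $\{\sqcup,;\}$ has the FRP, and whether the representable $\{\sqcap,;\}$-algebras are finitely axiomatisable.

For ordinary operations, undecidability was proved for relation algebras by Hirsch and Hodkinson [7], for lattice-ordered monoids by Hirsch and Jackson [8], and for $\{\cup,\cap,;\}$ by Neuzerling [13]. More recently it was proved for composition with Boolean implication by Lewis-Smith and Šemrl [12], and for composition with complement, or with kernel and cokernel, by Hirsch, Jackson and Šemrl [9].

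For $\{\cup,;\}$, Andréka proved that there is no finite axiomatisation (see [1]). The FRP for this signature is recorded as open in [14]. A conjecture stated by Šemrl [15, §3] says that a relation algebra reduct lacks the FRP exactly when it contains composition together with intersection or complement. It therefore predicts that $\{\cup,;\}$ has the FRP.

### New results

**Theorem 1.** Let $\sigma$ be one of the following signatures:

1. $\{\sqcup,;\}$ or $\{\sqcup,*\}$;
2. $\{\sqcap,;\}$;
3. $\{\cup,;\}$, possibly expanded by any of converse, reflexive-transitive closure, and the empty, identity and universal relations.

Then no decidable class of finite $\sigma$-algebras contains all the finitely representable algebras and only representable algebras.

**Theorem 2.** For each of these signatures:

1. Representability and finite representability of finite algebras are both Turing equivalent to the halting problem.
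2. No first-order or second-order sentence defines the representable algebras, even among finite algebras.
3. The FRP fails.
4. No computable function of $|A|$ bounds the smallest base of a finitely representable algebra $A$.

These theorems strengthen the results of [10] and answer both questions above in the negative. They also refute the conjecture in [15]. As a special case, it is undecidable whether a finite semiring embeds in the semiring of $n\times n$ Boolean matrices for some $n$.

The semilattice operation cannot be weakened to its order, since representability is decidable for $\{\sqsubseteq,;\}$ [11] and for $\{\subseteq,;\}$ [16]. It is also decidable for $\{\cap,;\}$ [4]. So, of the four operations $\cup,\cap,\sqcup,\sqcap$, only intersection has a decidable representation problem when paired with composition.

### Method

Tilings were used for representability in [7], and commuting relations are a standard way to generate grids in modal logic [5]. The difficulty here is that the input algebra must be finite, whereas the two shifts of $\mathbb Z^2$ generate infinitely many relations.

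We add to $\mathbb Z$ a point adjacent to everything. The horizontal and vertical steps then generate at most nine relations. Unary predicates pick out the true grid, and we encode them in a way that keeps the algebra finite. The algebra depends on the tiling, but its size has a computable bound, so a reduction can try all candidates.

The only substantial external input is the following. A *domino system* $\mathcal D=(T,H_1,H_2)$ is a finite nonempty set with two binary relations. Let $\varepsilon_1=(1,0)$ and $\varepsilon_2=(0,1)$. A *tiling* is a map $f:\mathbb Z^2\to T$ with $f(x)\,H_i\,f(x+\varepsilon_i)$ for all $x$ and $i=1,2$. It is *periodic* if it factors through $(\mathbb Z/n)^2$ for some $n\geq1$.

**Domino theorem** (Berger [2], Gurevich and Koryakov [6]; see [3, §3.1 and Appendix A]). Having a tiling and having a periodic tiling are each Turing equivalent to the halting problem. No decidable set contains all systems with a periodic tiling and only systems with a tiling. Some system has a tiling but no periodic tiling.

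## 2. From tilings to commuting relations

Throughout, $i$ ranges over $\{1,2\}$.

A *specification* $\Sigma$ consists of a finite set $\Pi$ of letters, a distinguished letter $g$, and finitely many constraints. A *term* is an expression $p$ or $a_ip$ with $p\in\Pi$. There are two kinds of constraint:

- a *cover* $\alpha\subseteq\beta_1\cup\dots\cup\beta_k$, where $k\ge1$ and $\alpha,\beta_1,\dots,\beta_k$ are terms;
- an *exclusion* $p\cap\beta=\emptyset$, where $p$ is a letter and $\beta$ is a term.

A *model* of $\Sigma$ is a set $W$ with relations $a_1,a_2$ and subsets $P_p$ for $p\in\Pi$, such that:

- $a_1a_2\subseteq a_2a_1$;
- $P_g\neq\emptyset$;
- every constraint holds when each term $\alpha$ is read as $P_\alpha$, where $P_{a_ip}=\langle a_i\rangle P_p$.

For relations $S,S'$ on a set $J$, let $S\otimes S'$ relate $(j,k)$ to $(j',k')$ when $j\,S\,j'$ and $k\,S'\,k'$. A model is *standard* if

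$$W=J\times J,\qquad a_1=R\otimes\mathrm{Id},\qquad a_2=\mathrm{Id}\otimes R,$$

where $R$ is reflexive and symmetric and $RR=J\times J$. In a standard model $a_1a_2=a_2a_1$.

**Proposition 3.** From a domino system $\mathcal D$ one can compute a specification $\Sigma$ with the following properties.

(a) If $\mathcal D$ has a tiling, then $\Sigma$ has a standard model. If $\mathcal D$ has a periodic tiling, then $\Sigma$ has a finite standard model.

(b) If $\Sigma$ has a model, then $\mathcal D$ has a tiling. If $\Sigma$ has a finite model, then $\mathcal D$ has a periodic tiling.

*Proof.* Call the elements of $C=T\times(\mathbb Z/3)^2$ *colours*, and let $\pi:C\to(\mathbb Z/3)^2$ be the projection. For colours $p,q$ with tile components $t,t'$, write $p\to_i q$ if $t\,H_i\,t'$ and $\pi(q)=\pi(p)+\varepsilon_i$.

Let $\Pi=C\cup\{g,h\}$, where $g$ and $h$ are new letters. The constraints are as follows, with $p,q$ ranging over colours.

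- (S1) $g\subseteq\bigcup_{q\in C}q$.
- (S2) $p\subseteq\bigcup\{a_iq:\pi(q)=\pi(p)+\varepsilon_i\}$.
- (S3) $p\cap a_iq=\emptyset$, unless $p=q$ or $p\to_iq$ or $q\to_ip$.
- (S4) $a_1p\subseteq h\cup\bigcup_{q\in C}q$.
- (S5) $p\cap a_2h=\emptyset$.

**(a)** Let $f$ be a tiling. Take $I=\mathbb Z$, or, if $f$ is periodic, take $I=\mathbb Z/n$ for a period $n$ divisible by 3. Let $J=I\cup\{\infty\}$. Let $R$ relate $j,j'\in I$ when $j'-j\in\{0,1,-1\}$, and let it relate $\infty$ to and from every point of $J$. Then $R$ is reflexive and symmetric, and $RR=J\times J$.

Give $x\in I^2$ the colour $(f(x),\,x\bmod3)$, and let $P_p$ be the set of points of colour $p$. Put $P_g=I^2$ and $P_h=\{\infty\}\times I$.

Constraints (S1)–(S3) hold because $f$ is a tiling and the coloured points are exactly those of $I^2$. Constraint (S4) holds because $\langle a_1\rangle P_p\subseteq J\times I=P_h\cup I^2$. Constraint (S5) holds because $\langle a_2\rangle P_h\subseteq\{\infty\}\times J$.

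**(b)** Given a model, let

$$\Omega=\{(x,p):p\in C,\ x\in P_p\}.$$

This set is nonempty by (S1). Write $(x,p)\to_i(y,q)$ if $x\,a_i\,y$ and $p\to_iq$. Since $0,\varepsilon_i,-\varepsilon_i$ are distinct modulo 3, (S3) gives:

> (†) If $(x,p),(y,q)\in\Omega$ and $x\,a_i\,y$, then $\pi(q)-\pi(p)\in\{0,\pm\varepsilon_i\}$. If this difference is $\varepsilon_i$, then $(x,p)\to_i(y,q)$.

By (S2) and (†), every element of $\Omega$ has a $\to_1$-successor and a $\to_2$-successor.

Write $\xi\nearrow\zeta$ if $\xi\to_1\eta\to_2\zeta$ for some $\eta$. We claim that in this case there is $\varphi(\xi,\zeta)\in\Omega$ with

$$\xi\to_2\varphi(\xi,\zeta)\to_1\zeta.$$

Let $\xi=(x,p)$ and $\zeta=(x',p')$. Since $a_1a_2\subseteq a_2a_1$, there is $y$ with $x\,a_2\,y\,a_1\,x'$. By (S4) for $p'$, either $y\in P_h$ or $y\in P_q$ for some colour $q$. By (S5) for $p$, we have $y\notin P_h$. So $(y,q)\in\Omega$ for some $q$.

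By (†), we have $\pi(q)-\pi(p)\in\{0,\pm\varepsilon_2\}$ and $\pi(p')-\pi(q)\in\{0,\pm\varepsilon_1\}$. These differences sum to $\varepsilon_1+\varepsilon_2$, so they are $\varepsilon_2$ and $\varepsilon_1$ respectively. By (†) again, $(y,q)$ is as claimed. Fix one such choice $\varphi(\xi,\zeta)$ for each pair $\xi\nearrow\zeta$.

Call a sequence $D$ in $\Omega$, indexed by $\mathbb N$ or by some $\mathbb Z/n$, a *diagonal* if $D(j)\nearrow D(j+1)$ for all $j$. Put $D'(j)=\varphi(D(j),D(j+1))$. Then

$$D(j)\to_2D'(j)\to_1D(j+1)\to_2D'(j+1),$$

so $D'$ is again a diagonal. Starting from a diagonal $D_0$, define $D_{l+1}=D_l'$ and $F(j,k)=D_{k-j}(j)$. Whenever $F(j,k)$ is defined,

$$F(j,k)\to_2F(j,k+1)\to_1F(j+1,k+1).\tag{1}$$

Every element has a $\nearrow$-successor, so there is a diagonal $D_0$ indexed by $\mathbb N$. By (1), the tile components of $F$ correctly tile the region $0\le j\le k$. This region contains arbitrarily large squares, so $\mathcal D$ has a tiling by compactness.

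If the model is finite, then $\nearrow$ has a cycle, and we may take $D_0$ indexed by some $\mathbb Z/n$. There are finitely many such diagonals, and each $D_l$ determines the next. After discarding an initial segment, the sequence $(D_l)$ therefore has some period $n'$, and we may index it by $\mathbb Z/n'$. Now $F$ is defined on all of $\mathbb Z^2$, satisfies (1), and has period $nn'$ in both coordinates. ∎

### Two finite families

Given a standard model, put

$$\mathcal M=\{S\otimes S':S,S'\in\{\mathrm{Id},R,J\times J\}\}.$$

The relations $\mathrm{Id}\subseteq R\subseteq J\times J$ form a chain that is closed under composition. Hence $\mathcal M$ is a set of at most nine reflexive symmetric relations, closed under composition and intersection. It contains $a_1$, $a_2$, $\mathrm{Id}_W$ and $W\times W$.

Let $\mathcal L$ consist of all unions, including the empty union, of the sets

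$$\langle w\rangle P_p\quad\text{and}\quad\langle w\rangle(W\setminus P_p)\qquad(w\in\mathcal M,\ p\in\Pi).$$

Then $\mathcal L$ contains $\emptyset$, $W$, every $P_\alpha$ and every $W\setminus P_p$. It is closed under union and under $\langle w\rangle$ for $w\in\mathcal M$.

Say that two points have the same *type* if they belong to the same members of $\mathcal L$. Both $|\mathcal L|$ and the number of types are at most

$$\lambda=2^{18|\Pi|}.$$

This bound does not depend on the model.

## 3. The reduction

A *$\sigma$-test* for a specification $\Sigma$ is a finite system $E$ of $\sigma$-equations and inequations, together with a number $N$, satisfying two conditions.

- **(T1)** If $\Sigma$ has a standard model, then $E$ has a solution in a $\sigma$-algebra of relations with at most $N$ elements. If the model is finite, the base can be taken finite.
- **(T2)** If $E$ has a solution in a $\sigma$-algebra of relations on $X$, then $\Sigma$ has a model on a subset of $X$.

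**Proposition 4.** For each signature $\sigma$ in Theorem 1, a $\sigma$-test can be computed from $\Sigma$.

This is proved in Sections 4–6. We first deduce the theorems.

*Proof of Theorems 1 and 2.* Given $\mathcal D$, compute $\Sigma$ by Proposition 3 and then a test $(E,N)$. By exhaustive search, compute the finite list $\mathcal F(\mathcal D)$ of all $\sigma$-algebras on sets $\{1,\dots,n\}$, with $n\le N$, in which $E$ has a solution. Then:

- $\mathcal D$ has a tiling if and only if some member of $\mathcal F(\mathcal D)$ is representable.
- $\mathcal D$ has a periodic tiling if and only if some member of $\mathcal F(\mathcal D)$ is finitely representable.

The forward implications follow from Proposition 3(a) and (T1). The converses follow from (T2) and Proposition 3(b).

Suppose a decidable class $\mathcal K$ contained all the finitely representable algebras and only representable algebras. Then $\{\mathcal D:\mathcal F(\mathcal D)\cap\mathcal K\neq\emptyset\}$ would be a decidable set of the kind excluded by the domino theorem. This proves Theorem 1.

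The two equivalences also show that the halting problem Turing reduces to each representation problem. Conversely, finite representability is recursively enumerable by search. Representability of a finite algebra $A$ amounts to satisfiability of a first-order sentence computable from $A$. The sentence has one binary predicate for each element, and says that these predicates are distinct and obey the operation tables. Reflexive-transitive closure is expressible here, since every positive power of an element $r$ occurs among $r,\dots,r^{|A|}$. So non-representability is recursively enumerable. This proves Theorem 2(1).

Parts (2) and (4) follow, because a defining sentence would decide representability and a computable bound would decide finite representability. For (3), take $\mathcal D$ with a tiling but no periodic tiling. Some member of $\mathcal F(\mathcal D)$ is then representable, and none is finitely representable. ∎

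In all the systems below, the variables include $a_1$, $a_2$, and one variable $c_p$ for each letter $p$. We write $c_{a_ip}$ for the product $a_ic_p$, so that $c_\alpha$ is defined for every term $\alpha$.

## 4. Union

Write $+$ for the join symbol, and $y\le y'$ for the equation $y+y'=y'$. Use further variables $u$ and $z$, and variables $r_p,\bar r_p$ for each letter $p$. The system $E_\cup$ is:

- (U1) $a_1a_2=a_2a_1$ and $ua_i=a_iu=u$.
- (U2) $z\le u$, $\ z\ne u$, $\ uc_g=u$, and $c_p\le u$ for every letter $p$.
- (U3) $c_\alpha\le c_{\beta_1}+\dots+c_{\beta_k}$ for each cover $\alpha\subseteq\beta_1\cup\dots\cup\beta_k$.
- (U4) $r_p+\bar r_p=u$, $\ \bar r_pc_p=z$ and $r_pc_\beta=z$ for each exclusion $p\cap\beta=\emptyset$.

Take $N=2^{9+\lambda^2}$.

**Proof of (T1).** Fix a standard model. Call a relation on $W$ *basic* if it belongs to $\mathcal M$ or has the form $P\times Q$ with $P,Q\in\mathcal L$. Each $w\in\mathcal M$ is symmetric, so

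$$w(P\times Q)=(\langle w\rangle P)\times Q,\qquad (P\times Q)w=P\times\langle w\rangle Q.$$

Also, $(P\times Q)(P'\times Q')$ is either $P\times Q'$ or empty. Thus the basic relations are closed under composition. They are also closed under converse.

Let $A$ be the set of unions of basic relations. It has at most $N$ elements and is closed under union, composition and converse. It contains the empty, identity and universal relations. Being finite, it is therefore also closed under reflexive-transitive closure.

Interpret $a_1,a_2$ as in the model, and put

$$u=W\times W,\qquad z=\emptyset,\qquad c_p=P_p\times W,$$
$$r_p=W\times P_p,\qquad \bar r_p=W\times(W\setminus P_p).$$

Then $c_\alpha=P_\alpha\times W$ for every term $\alpha$. Condition (U1) holds because the $a_i$ are reflexive and commute. Condition (U2) holds because $P_g\ne\emptyset$. Conditions (U3) and (U4) follow from the corresponding constraints.

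**Proof of (T2).** Take a solution in relations on $X$. By (U2), there is a pair $(s,t)\in u\setminus z$. Define

$$W=\{x:s\,u\,x\text{ and }x\,u\,t\},\qquad P_p=\{x\in W:x\,c_p\,t\},$$

and restrict $a_1,a_2$ to $W$. We check that this is a model.

*Commutation.* Suppose $x\,a_1\,y\,a_2\,x'$ in $W$. There is $y'\in X$ with $x\,a_2\,y'\,a_1\,x'$. From $ua_2=u$ we get $s\,u\,y'$, and from $a_1u=u$ we get $y'\,u\,t$. So $y'\in W$.

*Nonemptiness.* Since $u=uc_g$, there is $x$ with $s\,u\,x\,c_g\,t$. Since $c_g\subseteq u$, this point lies in $P_g$.

*Terms.* For every term $\alpha$,

$$P_\alpha=\{x\in W:x\,c_\alpha\,t\}.\tag{2}$$

For letters this is the definition. For $\alpha=a_ip$, the inclusion from left to right is immediate. Conversely, suppose $x\in W$ and $x\,a_i\,y\,c_p\,t$. Then $y\in W$, because $ua_i=u$ and $c_p\subseteq u$. Hence $y\in P_p$ and $x\in P_{a_ip}$.

*Covers.* These follow from (2) and (U3).

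*Exclusions.* Suppose $x\in P_p\cap P_\beta$ for an exclusion $p\cap\beta=\emptyset$. Since $s\,u\,x$, either $s\,r_p\,x$ or $s\,\bar r_p\,x$. By (2), the pair $(s,t)$ then belongs to $r_pc_\beta$ or to $\bar r_pc_p$. Both equal $z$, a contradiction.

This proves Proposition 4 for every signature in item 3 of Theorem 1. ∎

## 5. Demonic join

This transfer adapts the argument of [10, §V] for lattice-ordered semigroups. Read $+$ as $\sqcup$, and read the product as $;$ or $*$ according to the signature. Keep the same $N$, and add to $E_\cup$ the equations

- (U5) $z\le y$ and $yz=z$ for every variable $y$.

**Proof of (T1).** The solution in Section 4 satisfies (U5), because there $z=\emptyset$. Let $X=W\cup\{o\}$, where $o$ is a new point, and map each $r\in A$ to $r\cup(X\times\{o\})$. This map is injective and preserves union and composition. Every image has domain $X$. On relations with domain $X$, the operations $\sqcup$ and $*$ coincide with $\cup$ and $;$. So the image of $A$ is the required algebra.

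**Proof of (T2).** Take a solution and put $D=d(z)$. For each variable $y$, the equation $z\sqcup y=y$ gives $d(y)\subseteq D$. The equation $yz=z$ gives $D\subseteq d(y)$, under either reading of the product. So every variable has domain $D$.

If the product is $;$, every variable belongs to

$$\{r:d(r)=D\text{ and }r;z=z\}.$$

This set is closed under $\cup$ and $;$, and on it $\sqcup$ coincides with $\cup$.

If the product is $*$, then $y*z=z$ also forces $y(x)\subseteq D$ for all $x\in D$. So every variable belongs to

$$\{r\subseteq D\times D:d(r)=D\}.$$

This set is closed under $\cup$ and $;$, and on it $\sqcup$ and $*$ coincide with $\cup$ and $;$.

In both cases the same relations solve $E_\cup$ with ordinary union and composition. The proof of (T2) in Section 4 now gives a model on a subset of the base. ∎

## 6. Demonic meet

Here we encode predicates as domains, on which $\sqcap$ acts as union. Exclusions use the fact that $\sqcap$ intersects nonempty rows. To keep the algebra finite, we perform these intersections on a separate copy of $W$.

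Write $y\sqsubseteq y'$ for the equation $y\sqcap y'=y$. The following facts are immediate from the definition of $\sqcap$.

- (F1) $r\cap r'\subseteq r\sqcap r'\subseteq r\cup r'$.
- (F2) If $r\sqsubseteq r'$, then $d(r')\subseteq d(r)$, and $r(x)\subseteq r'(x)$ for all $x\in d(r')$.

Besides $a_1$, $a_2$ and the $c_p$, use variables $e,m,z$. Abbreviate

$$v=me,\qquad b_\alpha=c_\alpha z.$$

The system $E_\sqcap$ is:

- (M1) $a_1a_2=a_2a_1$, $\ va_i=v$ and $mvz=z$.
- (M2) $v\sqsubseteq m$, $\ veb_g=z$, $\ vb_g\sqsubseteq z$ and $vb_g\ne z$.
- (M3) $b_{\beta_1}\sqcap\dots\sqcap b_{\beta_k}\sqsubseteq b_\alpha$ for each cover $\alpha\subseteq\beta_1\cup\dots\cup\beta_k$.
- (M4) $(c_p\sqcap c_\beta)z\sqsubseteq b_p$ and $(ec_p)\sqcap(ec_\beta)=v$ for each exclusion $p\cap\beta=\emptyset$.

Take $N=(9+4\lambda)(9+4^\lambda)$.

### Proof of (T2)

Take a solution in relations on $X$. Since $d(v)=d(me)\subseteq d(m)$ and $v\sqsubseteq m$, (F2) gives $v\subseteq m$. Hence

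$$z=veb_g\subseteq meb_g=vb_g.$$

Together with $vb_g\sqsubseteq z$, this shows that $vb_g$ and $z$ have equal rows at every point of $d(z)$. The two relations differ, so there is a point

$$s\in d(vb_g)\setminus d(z).$$

Put $W=v(s)$ and $P_p=W\cap d(b_p)$, and restrict $a_1,a_2$ to $W$. By the choice of $s$, the set $P_g$ is nonempty.

Since $va_i=v$, we have $a_i[W]\subseteq W$. Therefore the restricted relations commute. Also, $d(a_ib_p)=\langle a_i\rangle d(b_p)$, and so

$$P_\alpha=W\cap d(b_\alpha)\quad\text{for every term }\alpha.$$

For a cover, (M3), (F2) and (F1) give $d(b_\alpha)\subseteq d(b_{\beta_1})\cup\dots\cup d(b_{\beta_k})$. So all covers hold.

Suppose $x\in P_p\cap P_\beta$ for an exclusion $p\cap\beta=\emptyset$. Then $x\in d(b_p)$, so (M4) and (F2) give $x\in d((c_p\sqcap c_\beta)z)$. Choose

$$y\in(c_p\sqcap c_\beta)(x)\cap d(z).$$

The point $x$ lies in both $d(c_p)$ and $d(c_\beta)$, so $x\,c_p\,y$ and $x\,c_\beta\,y$. Since $x\in v(s)$, there is $x'$ with $s\,m\,x'\,e\,x$. By (F1) and (M4),

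$$(x',y)\in ec_p\cap ec_\beta\subseteq v.$$

Thus $s\in d(mvz)=d(z)$, a contradiction. So all exclusions hold. ∎

### Proof of (T1)

Fix a standard model. Take a disjoint copy $\hat W=\{\hat x:x\in W\}$ and two new points $o,\omega$. Put

$$Y=W\cup\{o\},\qquad X=Y\cup\hat W\cup\{\omega\},\qquad \mathcal Z=\{\emptyset,\ Y,\ Y\cup\hat W,\ X\}.$$

The family $\mathcal Z$ is a chain, so it is closed under unions and intersections.

Let $B$ consist of the relations $r$ on $X$ that have $r(\omega)=X$ and satisfy the next two requirements.

The rows at points of $Y$ have one of these forms:

- **(A1)** For some $w\in\mathcal M$, we have $r(x)=w(x)$ for all $x\in W$, and $r(o)=\{o\}$.
- **(A2)** For some $P\in\mathcal L$, we have $r(x)=X$ for $x\in P$ and $r(x)=\emptyset$ for $x\in W\setminus P$. The row $r(o)$ is any member of $\mathcal Z$.

The rows at points of $\hat W$ have one of these forms:

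- **(B1)** For some $w\in\mathcal M$, we have $r(\hat x)=w(x)\cup\{o\}$ for all $x\in W$.
- **(B2)** Each row $r(\hat x)$ belongs to $\mathcal Z$ and depends only on the type of $x$.

There are at most $9+4\lambda$ choices for the first group of rows and at most $9+4^\lambda$ for the second. Hence $|B|\le N$.

**Closure under meet.** The row at $\omega$ is always $X$. Consider the two groups of rows separately.

- Two groups of form (A1), or two of form (B1), given by $w$ and $w'$, have intersecting rows because $w$ and $w'$ are reflexive. Their meet has the same form, given by $w\cap w'$.
- A row of form (A1) or (B1) is a nonempty subset of $Y$. A row of form (A2) or (B2) is empty or contains $Y$. So mixed pairs are compatible, and their meet is the group of form (A1) or (B1).
- Two groups of form (A2), given by $P$ and $P'$, are compatible. Their meet has form (A2), given by $P\cup P'$.
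- Two groups of form (B2) are compatible, and their meet has form (B2).

**Closure under composition.** Let $r,r'\in B$. First note that

$$r'[X]=X,\qquad r'[Z]\in\mathcal Z\ \text{ for all }Z\in\mathcal Z.\tag{3}$$

The first statement holds because $r'(\omega)=X$. For the second, $r'[Y]$ equals $Y$ in case (A1) and is a union of members of $\mathcal Z$ in case (A2). The same holds for $r'[\hat W]$ in cases (B1) and (B2).

By (3), $(rr')(\omega)=X$. The other rows of $rr'$ are as follows.

| Rows of $r$ | Rows of $r'$ on $Y$ | Corresponding rows of $rr'$ |
|---|---|---|
| (A1) with $w$ | (A1) with $w'$ | (A1) with $ww'$ |
| (A1) with $w$ | (A2) with $P$ | (A2) with $\langle w\rangle P$, and row $r'(o)$ at $o$ |
| (A2) with $P$ | either form | (A2) with $P$, by (3) |
| (B1) with $w$ | (A1) with $w'$ | (B1) with $ww'$ |
| (B1) with $w$ | (A2) with $P$ | (B2): $X$ if $x\in\langle w\rangle P$, otherwise $r'(o)$ |
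| (B2) | either form | (B2), by (3) |

Thus $B$ is a $\{\sqcap,;\}$-algebra of relations. Its base is finite when $W$ is finite.

**The solution.** Define the following members of $B$, where $P\in\mathcal L$. Each has row $X$ at $\omega$.

| Relation | Row at $x\in W$ | Row at $o$ | Row at $\hat x$ |
|---|---|---|---|
| $\tilde a_i$ | $a_i(x)$ | $\{o\}$ | $\emptyset$ |
| $c^P$ | $X$ if $x\in P$, otherwise $\emptyset$ | $Y$ | $\emptyset$ |
| $z$ | $\emptyset$ | $\emptyset$ | $\emptyset$ |
| $e$ | $\emptyset$ | $\emptyset$ | $\{x,o\}$ |
| $m$ | $\emptyset$ | $\emptyset$ | $Y\cup\hat W$ |

Computing rows gives these products.

| Relation | Row at $x\in W$ | Row at $o$ | Row at $\hat x$ |
|---|---|---|---|
| $v=me$ | $\emptyset$ | $\emptyset$ | $Y$ |
| $b^P:=c^Pz$ | $X$ if $x\in P$, otherwise $\emptyset$ | $\emptyset$ | $\emptyset$ |
| $ec^P$ | $\emptyset$ | $\emptyset$ | $X$ if $x\in P$, otherwise $Y$ |
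| $vb^P$, for $P\ne\emptyset$ | $\emptyset$ | $\emptyset$ | $X$ |

It also gives

$$\tilde a_ic^P=c^{\langle a_i\rangle P},\qquad c^P\sqcap c^Q=c^{P\cup Q},\qquad b^P\sqcap b^Q=b^{P\cup Q},\tag{4}$$

$$\tilde a_1\tilde a_2=\tilde a_2\tilde a_1,\qquad v\tilde a_i=v,\qquad ve=vz=mz=zb^P=z.\tag{5}$$

Assign $\tilde a_i$ to the variable $a_i$, and $c^{P_p}$ to the variable $c_p$. By (4), we have $c_\alpha=c^{P_\alpha}$ and $b_\alpha=b^{P_\alpha}$ for every term $\alpha$.

Condition (M1) and the equation $veb_g=z$ follow from (5). The rest of (M2) can be read from the tables, using $P_g\ne\emptyset$. Condition (M3) follows from (4) and the covers of $\Sigma$. The first part of (M4) also follows from (4).

Finally, suppose $P_p\cap P_\beta=\emptyset$. At each $\hat x$, the rows of $ec_p$ and $ec_\beta$ both contain $Y$, and at least one equals $Y$. Hence $(ec_p)\sqcap(ec_\beta)=v$, which is the second part of (M4). ∎

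This completes the proof of Proposition 4, and hence of Theorems 1 and 2.

**Scope.** The reduction produces a finite list of algebras, so we claim Turing completeness and not many-one completeness. The remaining problem in [10], on demonic join semigroups whose semilattice is distributive, is not settled here.
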